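\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand\BC{{\mathbb C}}
\newcommand\BR{{\mathbb R}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cP{{\mathcal P}}
\newcommand\cK{{\mathcal K}}
\newcommand\bfz{{\mathbf z}}
\newcommand\bfw{{\mathbf w}}
\newcommand\bfv{{\mathbf v}}
\newcommand\bfx{{\mathbf x}}
\newcommand\bfy{{\mathbf y}}
\newcommand\bfe{{\mathbf e}}
\newcommand\bfn{{\mathbf n}}
\newcommand\bfm{{\mathbf m}}
\newcommand\ii{\sqrt{-1}}
\newcommand\inv{^{-1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title[Polar weighted hypersurfaces beyond the torus]
{Polar weighted homogeneous hypersurfaces beyond the torus}
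\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polar weighted homogeneous, Simplicial mixed polynomial, Milnor fibration}
\subjclass[2020]{14J17, 32S25, 32S55}

\begin{abstract}
Oka proved that, on the torus, a simplicial mixed polynomial $f$ has the same Milnor fibration as its associated Laurent polynomial $\hat f$. We treat the whole of $\BC^n$, with no assumption on the singularities. If $\hat f$ is a polynomial whose monomials contain the same variables as those of $f$, then $f/|f|$ and $\hat f/|\hat f|$ define smoothly isomorphic fibrations. This is a case of a theorem on arbitrary polar weighted homogeneous polynomials. The two Milnor fibers become diffeomorphic after multiplication by $\BR$, but they need not be homeomorphic. We determine exactly the patterns of variables for which the isomorphism can always be made to preserve the values of the polynomials.
\end{abstract}
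\maketitle

\section{Introduction}
Let $f(\bfz,\bar\bfz)=\sum_{j=1}^s c_j\bfz^{\bfn_j}\bar\bfz^{\bfm_j}$, $c_j\ne0$, be a mixed polynomial in $\bfz=(z_1,\dots,z_n)$. Its {\em radial matrix} $A=(a_{ji})$ and its {\em polar matrix} $B=(b_{ji})$ are the $s\times n$ matrices with rows $\bfn_j+\bfm_j$ and $\bfn_j-\bfm_j$. In polar coordinates $z_i=\rho_ie^{\ii\theta_i}$,
\[
f=\sum_{j=1}^s c_j\prod_{i\in S_j}\rho_i^{a_{ji}}e^{\ii b_{ji}\theta_i},
\qquad S_j=\{i\mid a_{ji}>0\}.
\]
We call $S_1,\dots,S_s$ the {\em supports} of $f$. Throughout, $f$ is {\em polar weighted homogeneous} \cite{RSV,Molina,OkaPolar}, which means that ${}^t(1,\dots,1)$ lies in the column space of $A$ and in that of $B$. There are then diagonal actions of $\BR^+$ and $S^1$ on $\BC^n$, the radial and the polar action, which rescale and rotate the values of $f$. They make
\[
f:U_f=\BC^n\setminus f\inv(0)\to\BC^*
\]
a fibration with fiber $F_f=f\inv(1)$, and the monodromy $h$ is given by an element of $S^1$. If $A$ and $B$ have rank $s$, then $f$ is called {\em simplicial}. The {\em associated Laurent polynomial} is $\hat f(\bfw)=\sum c_j\bfw^{\bfn_j-\bfm_j}$.

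The main theorem of Oka's paper \cite[Theorem 10]{OkaPolar} gives, for simplicial $f$, a diffeomorphism $\varphi$ of the torus $\BC^{*n}$ with $\hat f\circ\varphi=f$. In general $\varphi$ does not extend over the coordinate hyperplanes. For mixed Brieskorn polynomials it extends to a homeomorphism (Ruas--Seade--Verjovsky \cite{RSV}). Smooth equivalence over $\BC^n$ is known for the polynomials obtained from
\begin{equation}\label{three}
\sum_{j=1}^n z_j^{a_j},\qquad \sum_{j=1}^{n-1}z_j^{a_j}z_{j+1}+z_n^{a_n},\qquad
\sum_{j=1}^{n-1}z_j^{a_j}z_{j+1}+z_n^{a_n}z_1
\end{equation}
by multiplying the $j$-th monomial by $|z_j|^{2b_j}$. The first two cases are due to Oka \cite{OkaBrieskorn} and the third to Inaba--Kawashima--Oka \cite{IKO}.

In this paper we study the general case. Our main result is Theorem \ref{main}. It assumes neither that $f$ is simplicial nor that it is non-degenerate. For simplicial $f$ it shows that the fibrations $f/|f|:U_f\to S^1$ and $\hat f/|\hat f|:U_{\hat f}\to S^1$ are smoothly isomorphic, compatibly with the coordinate strata and the polar action, whenever $\hat f$ is a polynomial with the same supports. The condition on the supports is necessary (Corollary \ref{necessary}).

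The fibers of these two fibrations are $F_f\times\BR$ and $F_{\hat f}\times\BR$. The factor $\BR$ cannot be removed: for $f=z_1^2z_2^2(\bar z_1+\bar z_2)+z_3^2$, the fibers $F_f$ and $F_{\hat f}$ are not homeomorphic (\S\ref{D4}). Theorem \ref{pattern} characterizes the supports for which the isomorphism can always be chosen to carry $f$ itself to $\hat f$. Finally, Theorem \ref{model} gives the homotopy type and the monodromy of $F_f$ for every simplicial $f$, even when $\hat f$ has poles.

\section{Deformation of the radial exponents}
This section prepares the proofs. As in \cite{OkaBrieskorn,IKO}, we join two polynomials by a family and use Ehresmann's argument. Those papers use the linear family $(1-t)f+t\hat f$. Here we move the exponents, and we add one real variable.

\subsection{Radial modifications and toric diffeomorphisms}
Let $L\subset\BR^s$ be the column space of $A$. Let $\cC$ be the set of real $s\times n$ matrices whose columns lie in $L$ and whose $(j,i)$ entry is positive for $i\in S_j$ and zero otherwise. It is an open convex subset of a vector space. Let $\cC^\circ$ be the open subset where the columns span $L$.

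A mixed polynomial $g$ is a {\em radial modification} of $f$ if it has the same coefficients $c_j$ and the same polar matrix, and its radial matrix $A'$ lies in $\cC^\circ$. Then $g$ is polar weighted homogeneous, and we use the same polar action for $f$ and $g$. The basic example is $g=\hat f$, when $\hat f$ is a polynomial with the same supports and $B$ has column space $L$. The last condition is automatic for simplicial $f$. Some such condition is needed even on the torus \cite[Example 59]{OkaMixed}.

For $I\subset\{1,\dots,n\}$ put
\[
\BC^{*I}=\{\bfz\mid z_i\ne0\iff i\in I\},\quad F_f^{*I}=F_f\cap\BC^{*I},\quad
J(I)=\{j\mid S_j\subset I\}.
\]
Let $X=\BR^+\times\BC^n$, with first coordinate $\rho_0>0$, on which $S^1$ acts trivially. Its strata are the sets $\BR^+\times\BC^{*I}$. A diffeomorphism $\Phi$ between invariant submanifolds of $\BC^n$ or $X$ is called {\em toric} if it is $S^1$-equivariant and
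\[
z_i\circ\Phi=e^{\psi_i}z_i,\qquad i=1,\dots,n,
\]
for some smooth complex valued functions $\psi_i$. Toric diffeomorphisms preserve the strata and are closed under composition and inversion. Oka's map $\varphi$ is toric. We say that $f$ and $g$ are {\em strictly equivalent} if $g\circ\Phi=f$ for a toric diffeomorphism $\Phi:U_f\to U_g$.

The fields $\rho_i\partial/\partial\rho_i$ $(0\le i\le n)$ and $\partial/\partial\theta_i$ $(1\le i\le n)$ are smooth on $X$ and span the tangent space of every stratum. Derivatives along them, and their combinations with smooth real coefficients, are called {\em logarithmic}. Along a logarithmic field, $\dot z_i$ is a smooth multiple of $z_i$. Hence the flow of an invariant logarithmic field, possibly depending on time, is toric.

\subsection{An estimate on the fiber}
The next proof uses logarithmic forms on a normal crossing compactification, as is usual in the study of likelihood functions (see \cite{Huh}).

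\begin{Lemma}\label{estimate}
There is a constant $C$ with the following property. If $\bfz\in F_f^{*I}$, $\xi\in\BR^I$ and $\sum_{i\in I}\xi_i\,d\log\rho_i$ vanishes on $T_{\bfz}F_f^{*I}$, then
\[
\Big|\sum_{i\in I}\xi_i\log\rho_i\Big|\le C\|\xi\|.
\]
\end{Lemma}
\begin{proof}
Fix $I$, and let $\bar f$ be $f$ with conjugated coefficients. Let $Y\subset\BC^{*I}\times\BC^{*I}$ be the set of solutions of $f(\bfz,\bfy)=\bar f(\bfy,\bfz)=1$ at which the two equations have independent differentials. It is a smooth complex variety. The two actions show that $f|_{\BC^{*I}}$ is a submersion along $F_f^{*I}$. So $\bfz\mapsto(\bfz,\bar\bfz)$ embeds $F_f^{*I}$ in $Y$, and along the image $TY=TF_f^{*I}\otimes\BC$. The hypothesis therefore says that $\omega=\sum\xi_i\,d\log(z_iy_i)$ vanishes on $T_{(\bfz,\bar\bfz)}Y$.

By Hironaka's theorem \cite{Hironaka}, $Y$ is the complement of a normal crossing divisor in a smooth complete variety. Cover the latter by finitely many closed coordinate polydiscs $|\tau_k|\le1$, near each of which the divisor is $\tau_1\cdots\tau_r=0$ for some $r\ge0$. The regular functions $z_iy_i$ have no zero on $Y$. Thus $z_iy_i=e_i\prod_{k\le r}\tau_k^{\nu_{ik}}$, where $\nu_{ik}\in\BZ$ and $e_i$ is holomorphic and non-zero on the closed polydisc. Evaluating $\omega$ on $\tau_k\partial/\partial\tau_k$ at our point gives
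\[
\sum_i\xi_i\nu_{ik}=-\tau_k\sum_i\frac{\xi_i}{e_i}\frac{\partial e_i}{\partial\tau_k}
=O(|\tau_k|\,\|\xi\|).
\]
Since $|\tau_k|\log|\tau_k|$ is bounded, we get
\[
2\sum_i\xi_i\log\rho_i=\sum_i\xi_i\log|e_i|+\sum_{k\le r}\Big(\sum_i\xi_i\nu_{ik}\Big)\log|\tau_k|
=O(\|\xi\|).\qedhere
\]
\end{proof}

\subsection{Transversality}
Let $\cP\subset L\times\cC$ be the open set of $s\times(n+1)$ matrices $P=(P_{ji})$ whose columns, numbered $0,\dots,n$, span $L$. For $P\in\cP$ define on $X$
\[
f_P=\sum_{j=1}^s\mu_j,\qquad
\mu_j=c_j\,\rho_0^{P_{j0}}\prod_{i\in S_j}\rho_i^{P_{ji}}e^{\ii b_{ji}\theta_i}.
\]
This function need not be smooth on $X$, but it is smooth on each stratum. Moreover $f_P$ and its logarithmic derivatives are continuous on $\cP\times X$. For $\bfv=(v_0,\dots,v_n)\in\BR^{n+1}$ put
\[
\phi=\rho_0^{-2}+\sum_{i=0}^n\rho_i^2,\qquad
D_{\bfv}=\sum_{i=0}^nv_i\rho_i\frac{\partial}{\partial\rho_i},\qquad
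\kappa_{\bfv}=D_{\bfv}\phi.
\]
The function $\phi$ is proper. A pair $(P,\bfv)$ is {\em admissible} if $P\bfv=0$ and either $v_0\ne0$ or $v_1\cdots v_n\ne0$. We treat two cases together:
\begin{itemize}
\item[(i)] $G=f_P$ and $E=\{|f_P|=1\}$;
\item[(ii)] $G=(f_P,\kappa_{\bfv})$ and $E=\{|f_P|=1,\ \kappa_{\bfv}=0\}$, with $(P,\bfv)$ admissible.
\end{itemize}
A map is {\em regular} at a point if its restriction to the stratum is a submersion there.

\begin{Lemma}\label{transversality}
The map $G$ is regular on $E$. If $P$ ranges over a compact subset of $\cP$, there is one number $R_0$ such that $(G,\phi)$ is regular on $E\cap\{\phi\ge R_0\}$.
\end{Lemma}
\begin{proof}
Consider case (i). Since ${}^t(1,\dots,1)\in L$, the function $f_P$ has a radial as well as a polar action. So it is regular where it is non-zero.

Take a point of $E\cap(\BR^+\times\BC^{*I})$ where $(f_P,\phi)$ is not regular. There $d\phi=\Re(\lambda\,df_P)$ on the stratum, for some $\lambda\in\BC$. Put $\bfx=(\log\rho_i)_{i\in I\cup\{0\}}$ and $\eta=(\Re\lambda\mu_j)_{j\in J(I)}$. Let $A_I$ and $P_I$ be the submatrices with rows $J(I)$ and with columns $I$ and $I\cup\{0\}$ respectively. Then $\Re(\lambda\,df_P)$ has no $d\theta$ part, and the gradient of $\phi$ in $\bfx$ is $\nabla\phi={}^tP_I\eta$.

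The rows in $J(I)$ vanish in the omitted columns. Hence $A_I$ and $P_I$ have the same column space, namely the projection of $L$ to $\BR^{J(I)}$. Choose $\bfx'$ with $A_I\bfx'=P_I\bfx$. Let $\bfz'\in\BC^{*I}$ have moduli $e^{x_i'}$ and the same arguments as our point. The monomials of $f$ take the values $\mu_j$ at $\bfz'$. So at $\bfz'$
\[
\Re(\lambda\,df)=\sum_{i\in I}\xi_i\,d\log\rho_i,\qquad \xi={}^tA_I\eta.
\]
The polar action moves $\bfz'$ into $F_f$ without changing the moduli. Lemma \ref{estimate} gives
\[
\langle\nabla\phi,\bfx\rangle=\langle\eta,P_I\bfx\rangle=\langle\xi,\bfx'\rangle
\le C\|\xi\|\le C'\|\nabla\phi\|\le2C'\phi.
\]
The constant $C'$ exists and is uniform, because ${}^tA_I$ and ${}^tP_I$ have the same kernel and $P$ ranges over a compact set. On the other hand, let $t_k$ be the non-zero summands of $\phi$. There are at most $n+2$ of them, and by convexity
\[
\langle\nabla\phi,\bfx\rangle=\sum_kt_k\log t_k\ge\phi\log\frac{\phi}{n+2}.
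\]
Thus $\phi\le(n+2)e^{2C'}$, which proves case (i).

In case (ii) we have $D_{\bfv}f_P=0$ and $D_{\bfv}\phi=0$ on $E$. Also $\bfz\ne0$ on $E$, so admissibility gives
\[
D_{\bfv}\kappa_{\bfv}=4v_0^2\rho_0^{-2}+4\sum_{i=0}^nv_i^2\rho_i^2>0.
\]
Hence adding the component $\kappa_{\bfv}$ to $f_P$ or to $(f_P,\phi)$ preserves regularity.
\end{proof}

\subsection{Triviality along a path}
Put $\bfe_0=(1,0,\dots,0)$.

\begin{Proposition}\label{trivial}
Let $g$ be a radial modification of $f$ with radial matrix $A'$, and let $P(t)$ be a path in $\cP$ from $(0,A)$ to $(0,A')$.
\begin{enumerate}
\item There is a toric diffeomorphism $\Phi:U_f\to U_g$ with $(g/|g|)\circ\Phi=f/|f|$.
\item Suppose that the path lifts to a path of admissible pairs $(P(t),\bfv(t))$ with $\bfv(0),\bfv(1)\in\BR\bfe_0$. Then $f$ and $g$ are strictly equivalent.
\end{enumerate}
\end{Proposition}
\begin{proof}
Define $G_t$ and $E_t$ by case (i) for (1) and by case (ii) for (2). The admissible pairs form an open subset of a vector bundle over $\cP$. So in both cases we may take the path smooth, and constant on $[0,1/3]$ and $[2/3,1]$. Let $R_0$ be given by Lemma \ref{transversality}, and fix any $R>R_0$.

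We first make the family smooth. Choose smooth functions $\chi,\beta$ with values in $[0,1]$ such that $\chi=0$ on $[0,1]$, $\chi=1$ on $[2,\infty)$, $\beta(0)=\beta(1)=0$ and $\beta=1$ on $[1/4,3/4]$. For $\delta>0$, define $G_t^\delta$ and $E_t^\delta$ by multiplying each $\mu_j$ by
\[
1-\beta(t)+\beta(t)\prod_{i\in S_j}\chi(\rho_i/\delta).
\]
Then $G^\delta$ is smooth on $[0,1]\times X$, has the same polar action, and agrees with $G$ for $t=0,1$. The multiplier and its logarithmic derivatives are bounded independently of $\delta$. It equals $1$ unless $\rho_i\le2\delta$ for some $i\in S_j$, and on that part of $\{\phi\le R\}$ the term $\mu_j$ tends to $0$ uniformly as $\delta\to0$. Hence $G^\delta\to G$ uniformly on $[0,1]\times\{\phi\le R\}$, together with the logarithmic derivatives. Regularity is a maximal rank condition on these derivatives. By compactness, for small $\delta$ both conclusions of Lemma \ref{transversality} hold for $G_t^\delta$ on $E_t^\delta\cap\{\phi\le R\}$, for all $t$.

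Near each point of the compact set $\bigcup_t\{t\}\times(E_t^\delta\cap\{\phi\le R\})$ we can now find a logarithmic field $V$ such that $\partial/\partial t+V$ annihilates $G^\delta$, and also $\phi$ if the point lies on $\phi=R$. Patch these fields by a partition of unity and average over $S^1$. The flow gives a toric diffeomorphism
\[
E_0\cap\{\phi<R\}\to E_1\cap\{\phi<R\}
\]
which carries $G_0$ to $G_1$.

In the same way, for $t=0,1$ there is an invariant logarithmic field $V_t$ on $E_t\cap\{\phi\ge R_0\}$ with $V_tG_t=0$ and $V_t\phi=1$. Let $\ell:\BR\to(-\infty,R)$ be a diffeomorphism which is the identity near $(-\infty,R_0]$. Move each point along $V_t$ for the time $\ell(\phi)-\phi$. Since $\phi$ is proper, this is a toric diffeomorphism $E_t\to E_t\cap\{\phi<R\}$ preserving $G_t$. Composing the three maps, we obtain a toric diffeomorphism $H:E_0\to E_1$ with $G_1\circ H=G_0$.

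Finally choose $(u_i)$ with $\sum_ia_{ji}u_i=1$ for all $j$. The map
\[
\iota_f:\BR^+\times\{|f|=1\}\to U_f,\qquad(\rho_0,\bfz)\mapsto(\rho_0^{u_1}z_1,\dots,\rho_0^{u_n}z_n)
\]
is a toric diffeomorphism with $f\circ\iota_f=\rho_0f(\bfz,\bar\bfz)$. Define $\iota_g$ likewise. In case (1), $E_0=\BR^+\times\{|f|=1\}$, and we put $\Phi=\iota_g\circ H\circ\iota_f\inv$. In case (2), $E_0=\{1\}\times\{|f|=1\}$, and we put $\Phi=\iota_g\circ(\mathrm{id}\times H)\circ\iota_f\inv$.
\end{proof}

\section{Milnor fibrations over $\BC^n$}
\subsection{The isomorphism theorem}
\begin{Theorem}\label{main}
Let $f$ be any polar weighted homogeneous polynomial, and let $g$ be a radial modification of $f$ with radial matrix $A'$.
\begin{enumerate}
\item There is a toric diffeomorphism $\Phi$ which makes the diagram
\[
\begin{matrix}
\BC^n\setminus f\inv(0)&\xrightarrow{\ f/|f|\ }&S^1\\
\Big\downarrow\rlap{$\Phi$}&&\Big\Vert\\
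\BC^n\setminus g\inv(0)&\xrightarrow{\ g/|g|\ }&S^1
\end{matrix}
\]
commute. In particular there is a diffeomorphism $F_f\times\BR\cong F_g\times\BR$ which preserves the strata and commutes with $h\times\mathrm{id}$.
\item If $A$ and $A'$ lie in the same component of $\cC^\circ$, then $f$ and $g$ are strictly equivalent.
\end{enumerate}
\end{Theorem}
\begin{proof}
For (2), apply Proposition \ref{trivial} to a path $(0,A(t))$ with $\bfv(t)=\bfe_0$.

For (1) we must join $(0,A)$ to $(0,A')$ in $\cP$. For $A''\in\cC$, let $A_k\in\cC$ have its first $k$ columns from $A''$ and the others from $A$. The condition $A_k\notin\cC^\circ$ is algebraic in $A''$ and fails for $A''=A$. So we can choose $A''$ in the component of $\cC^\circ$ containing $A'$ such that all $A_k$ lie in $\cC^\circ$.

It remains to join $(0,A_{k-1})$ to $(0,A_k)$. We use three line segments. First move column $0$ to the $k$-th column of $A$. Next move column $k$ to the $k$-th column of $A''$. Then move column $0$ back to zero. At every moment the matrix contains all columns of $A_{k-1}$ or all columns of $A_k$, so it lies in $\cP$.
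\end{proof}

\begin{Corollary}\label{necessary}
Let $f$ be simplicial and suppose that $\hat f$ is a polynomial. The fibrations $f/|f|$ and $\hat f/|\hat f|$ are isomorphic by a diffeomorphism preserving every stratum if and only if $f$ and $\hat f$ have the same supports.
\end{Corollary}
\begin{proof}
Sufficiency is Theorem \ref{main}. Conversely, such a diffeomorphism gives $F_f^{*I}\simeq F_{\hat f}^{*I}$ for all $I$. The set $F_f^{*I}$ is empty if $J(I)=\emptyset$. Otherwise, by Oka's theorem and a monomial change of coordinates, it is the product of $(\BC^*)^{|I|-|J(I)|}$ and a space of non-zero Euler characteristic \cite[\S3]{OkaPolar}. So its Poincar\'e polynomial vanishes to order exactly $|I|-|J(I)|$ at $-1$.

The same holds for $\hat f$, whose data we denote by $\hat S_j$ and $\hat J(I)$. Thus $|J(I)|=|\hat J(I)|$. Since $\hat S_j\subset S_j$, we have $J(I)\subset\hat J(I)$, hence equality. Taking $I=\hat S_j$ gives $S_j=\hat S_j$.
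\end{proof}

\subsection{Links}
\begin{Corollary}
In Theorem \ref{main} (2), suppose that $f$ and $g$ have positive radial weights and no critical point outside the origin. Then their links are smoothly isotopic.
\end{Corollary}
\begin{proof}
By the radial action, $f\inv(0)$ is transverse to all spheres $\|\bfz\|=r$. Suppose that $f\inv(\alpha)$, $0<\alpha\le1$, is tangent to such a sphere at $\bfz$. Apply Lemma \ref{estimate} at the point $(\alpha^{-u_i}z_i)_i\in F_f$ with $\xi_i=\rho_i^2$. As $u_i>0$, we get
\[
\sum\rho_i^2\log\rho_i\le\sum\rho_i^2(\log\rho_i-u_i\log\alpha)\le Cr^2,
\]
which bounds $r$. So for large $r$ the link of $f$ is isotopic to $F_f\cap\{\|\bfz\|=r\}$, and likewise for $g$. In the proof of Proposition \ref{trivial} with $\bfv(t)=\bfe_0$, we have $\rho_0=1$ on $E_t^\delta$. For $R=r^2+2$, the flow on $\phi=R$ is an isotopy between these two submanifolds of the sphere.
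\end{proof}

\section{Simplicial polynomials}
From now on $f$ is simplicial, so $L=\BR^s$.

\subsection{The graph of the supports}
Some maximal minor of $A$ is non-zero, so we may number the variables in such a way that $j\in S_j$ for $j\le s$. Let $\Gamma$ be the directed graph on $\{1,\dots,n\}$ with an arrow $j\to i$ whenever $j\le s$ and $i\in S_j\setminus\{j\}$. The vertices $i>s$ are called {\em free}. Following \cite{OkaPolar}, a non-empty set $I$ is {\em full} if $|J(I)|=|I|$. As $J(I)\subset I$, this says that $I$ has no free vertex and that no arrow leaves $I$.

A {\em block} is a strongly connected component of $\Gamma$. It is {\em essential} if it is contained in some full set but not in every full set. For $K\subset\{1,\dots,s\}$, let $A[K]$ be the submatrix with rows and columns $K$. If $I\subset\{1,\dots,s\}$ is a union of blocks, the usual block triangular form gives
\begin{equation}\label{product}
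\det A[I]=\prod_{\text{blocks }K\subset I}\det A[K].
\end{equation}

\begin{Theorem}\label{strict}
Let $g$ be a radial modification of a simplicial polynomial $f$, with radial matrix $A'$.
\begin{enumerate}
\item Suppose that, for each essential block $K$, the matrices $A[K]$ and $A'[K]$ are joined by a path of invertible non-negative matrices with the same zero entries. Then $f$ and $g$ are strictly equivalent.
\item If $f$ and $g$ are strictly equivalent, then $\det A[K]\det A'[K]>0$ for each essential block $K$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of (1)]
Let $\Omega\subset\BR^s\times\cC$ be the set of $P$ such that, for each essential $K$, the matrix $P[K]$ is joined to $A[K]$ by such a path. It is open and connected, and it contains $(0,A)$ and $(0,A')$. Let $P^{(i)}$ be $P$ without column $i$. We claim that
\[
Z_i=\{P\in\Omega\mid\rank P^{(0)}<s,\ \rank P^{(i)}<s\},\qquad 1\le i\le n,
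\]
has codimension at least two.

Regard the entries of $P$ which are not identically zero as indeterminates. If the claim fails, some irreducible polynomial $q$ with a zero in $\Omega$ divides all $s$-minors of $P^{(0)}$ and of $P^{(i)}$. By \eqref{product}, $q$ divides $\det P[K]$ for a block $K\subset\{1,\dots,s\}$, and $K$ is not essential. So $q$ involves no entry of column $0$, and it involves some entry $P_{kl}$ with $k,l\in K$. In particular it divides no non-zero minor which omits row $k$ or column $l$.

Given a simple path $i_0\to\dots\to i_r$ in $\Gamma$, $r\ge0$, match row $i_a$ with column $i_{a+1}$ for $a<r$, and match each row $j$ off the path with column $j$. This matching omits the columns $0$ and $i_0$. It uses all rows if $i_r$ is free, and all rows but $i_r$ otherwise. The minor on the rows and columns of any part of the matching is a non-zero polynomial.

It follows that no free vertex can be reached from $l$. So the vertices reachable from $l$ form a full set containing $K$. As $K$ is not essential, it lies in every full set. Therefore either a free vertex or $k$ can be reached from $i$. In both cases we obtain a non-zero $(s-1)$-minor which omits row $k$ and the columns $0$ and $i$. Up to sign, it is the coefficient of $P_{k0}$ in an $s$-minor of $P^{(i)}$. So it is divisible by $q$. This contradiction proves the claim.

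Hence $(0,A)$ and $(0,A')$ are joined by a polygonal path $P(t)$ in the open set $\Omega\setminus\bigcup Z_i\subset\cP$. Taking general vertices, we may assume that $\rank P^{(0)}(t)<s$ for only finitely many $t$. At such a time all $P^{(i)}(t)$ with $i\ge1$ have rank $s$. So none of $v_1,\dots,v_n$ vanishes identically on $\ker P(t)$. At all other times $v_0$ does not vanish identically on $\ker P(t)$.

The kernels form a vector bundle over $[0,1]$. On a short interval around each exceptional time, choose a section with $v_1\cdots v_n\ne0$, and perturb it so that $v_0\ne0$ at both ends. Over the remaining intervals, the lines in $\ker P(t)$ with $v_0\ne0$ form a bundle of affine spaces. So the chosen lines extend to a continuous family of lines which begins and ends with $\BR\bfe_0$. A continuous generator $\bfv(t)$ satisfies the hypothesis of Proposition \ref{trivial} (2).
\end{proof}

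For (2) we need a lemma. Put $e(\zeta)=e^{\zeta_1}+\dots+e^{\zeta_m}$ for $\zeta\in\BC^m$.

\begin{Lemma}\label{orientation}
Let $\Psi$ be a diffeomorphism of $\BC^m\setminus e\inv(0)$ with $e\circ\Psi=e$. If $\Psi$ commutes with the translations by $2\pi\ii\,d\,\BZ^m$ for some integer $d\ge1$, then it preserves the orientation.
\end{Lemma}
\begin{proof}
For $m=1$ this holds because $e$ is a local diffeomorphism. Let $m\ge2$, and suppose that $\Psi$ reverses the orientation. Put $\nu=2md$ and $y_j=e^{\zeta_j/\nu}$, and let
\[
Y=\{y_1^\nu+\dots+y_m^\nu=1\}\subset\BC^m,\qquad Y^*=Y\cap\BC^{*m}.
\]
The group $(\BZ/\nu)^m$ acts on $Y$. The map $\Psi$ induces an orientation reversing diffeomorphism of $Y^*$ which commutes with the subgroup $\Pi=(d\BZ/\nu\BZ)^m$. Consider the Hermitian intersection form on $H_{m-1}(\,\cdot\,;\BC)=H_c^{m-1}(\,\cdot\,;\BC)$, with a factor $\ii$ if $m$ is even. For $Y^*$, its signature must vanish on every eigenspace of $\Pi$.

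Each coordinate stratum of $Y\setminus Y^*$ is fixed pointwise by a factor of $\Pi$. So a character which is non-trivial on every factor does not occur in $H_c^*(Y\setminus Y^*)$. Its eigenspaces for $Y^*$ and for $Y$ are therefore isometric.

We use the classical computation of Pham and Brieskorn \cite{Pham,Brieskorn,HM}. The space $H_{m-1}(Y;\BC)$ is the orthogonal sum of one-dimensional eigenspaces of $(\BZ/\nu)^m$, one for each character $(k_1,\dots,k_m)$ with $0<k_j<\nu$. Up to one overall sign, the form on this eigenspace has the sign of $\sin(\pi\sum k_j/\nu)$.

Let $b$ be odd with $0<b<2m$. The characters restricting to $(b,\dots,b)$ on $\Pi$ are given by $k_j=b+2ml_j$, $0\le l_j<d$. So the signature on this eigenspace of $\Pi$ is $\pm\sigma(b/2)$, where
\[
\sigma=(1+T+\dots+T^{d-1})^m\epsilon,\qquad\epsilon(x)=\sign\sin(\pi x/d),
\]
and $T$ shifts the argument by $1$. Thus $\sigma$ vanishes at $\frac12,\frac32,\dots,m-\frac12$. But $T^d\epsilon=-\epsilon$, and so
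\[
\big((1-T)^{m-1}\sigma\big)(\tfrac12)=2^{m-1}\sum_{l=0}^{d-1}\epsilon(l+\tfrac12)=2^{m-1}d\ne0.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict} (2)]
Let $\Phi=(e^{\psi_i}z_i)_i$ be a strict equivalence. By Oka's theorem the dense subset $U_f\cap\BC^{*n}$ of $U_f$ is connected. So the Jacobian of $\Phi$ has a constant sign $\varepsilon$. In the normal directions of a stratum, $d\Phi$ is multiplication by the numbers $e^{\psi_i}$. Hence the restriction of $\Phi$ to each $U_f\cap\BC^{*I}$ has the same sign $\varepsilon$.

Let $I$ be full. Then $A[I]$, $A'[I]$ and $B[I]$ are invertible. On the universal cover of $\BC^{*I}$ use the coordinates
\[
\zeta_j=\log c_j+\sum_{i\in I}\big(a_{ji}\log\rho_i+\ii\,b_{ji}\theta_i\big),\qquad j\in I,
\]
in the source, and the corresponding coordinates for $A'$ in the target. Both $f$ and $g$ become $e(\zeta)$. The lift $\log z_i\mapsto\log z_i+\psi_i$ of $\Phi$ commutes with the lattice $2\pi\ii\,B[I]\BZ^I$. So Lemma \ref{orientation} applies with $d=|\det B[I]|$, and it gives
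\begin{equation}\label{signs}
\sign\big(\det A[I]\det A'[I]\big)=\varepsilon\qquad\text{for every full }I.
\end{equation}
Now let $K$ be essential. Let $I$ be the union of the set of vertices reachable from $K$ and a full set not containing $K$. Then $I$ and $I\setminus K$ are both full, and the assertion follows from \eqref{product} and \eqref{signs}.
\end{proof}

\subsection{The supports for which Oka's theorem extends}
By a cycle we mean a simple directed cycle. The relation between even cycles and signs of determinants used below is classical; see \cite{RST,McCuaig}.

\begin{Theorem}\label{pattern}
Let $S_1,\dots,S_s$ be the supports of a simplicial polynomial. The following conditions are equivalent.
\begin{enumerate}
\item No essential block of $\Gamma$ contains a cycle of even length.
\item Every simplicial polynomial with these supports is strictly equivalent to all its radial modifications.
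\item Every simplicial $f$ with these supports, such that $\hat f$ is a polynomial with the same supports, is strictly equivalent to $\hat f$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Assume (1), and let $K$ be essential. Each non-zero term of $\det A[K]$ comes from a permutation whose cycles have odd length, so it is positive. Thus Theorem \ref{strict} (1) applies to the line segments, and (2) follows. Clearly (2) implies (3).

Suppose that an essential block $K$ contains an even cycle. Regard it as an odd permutation $\gamma$ of $\{1,\dots,s\}$. Let $b_{ji}=1$ for $i\in S_j\setminus\{j\}$, let $b_{ji}=0$ for $i\notin S_j$, and take the integers $b_{jj}$ so large that all principal minors of $B$ are positive. Put
\[
f=\sum_{j=1}^s|z_{\gamma(j)}|^{2r}\prod_{i\in S_j}z_i^{b_{ji}}.
\]
For a large integer $r$, the matrix $A$ has rank $s$ and $\det A[K]<0<\det B[K]$. By Theorem \ref{strict} (2), condition (3) fails.
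\end{proof}

\subsubsection{Remark}
If the arrows inside a block $K$ form one even cycle $\gamma$, then $\det A[K]=\prod a_{jj}-\prod a_{j\gamma(j)}$. Each sign of this determinant defines a half-space in the logarithms of the entries. So the two conditions of Theorem \ref{strict} coincide when the cycles of $\Gamma$ are pairwise disjoint.

This applies when $\hat f$ is a sum of polynomials of the types \eqref{three} in disjoint variables and $f$ is any radial modification of it. If there is one summand, $f$ is always strictly equivalent to $\hat f$. If there are several, this holds if and only if $\det A[K]\det B[K]>0$ for each cyclic summand $K$ of even length.

For general $\Gamma$ we do not classify individual pairs $f,g$. The example in \S\ref{twist} shows that signs of determinants are not enough.

\subsection{A compact model of the fiber}
Here $\hat f$ may have poles, and its supports may differ from those of $f$. Rescaling the coordinates, we may assume that all $c_j=1$. For non-empty $J\subset\{1,\dots,s\}$, let $\Delta^J$ be the simplex with vertex set $J$, and put
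\[
S(J)=\bigcup_{j\in J}S_j,\qquad
T_J=\{\bfw\in(S^1)^{S(J)}\mid\bfw^{\bfn_j-\bfm_j}=1,\ j\in J\}.
\]
This is a compact abelian group of dimension $|S(J)|-|J|$. For $J'\subset J$ there is a coordinate projection $T_J\to T_{J'}$. Let $\cK$ be obtained from $\coprod_J\Delta^J\times T_J$ by gluing $\Delta^{J'}\times T_J$ to $\Delta^{J'}\times T_{J'}$ along these projections. The monodromy $h$ acts on each $T_J$ by a translation, and hence on $\cK$. For a Brieskorn polynomial, $\cK$ is Pham's join \cite{Pham}. Similar skeleta of holomorphic hypersurfaces appear in \cite{RSTZ,Gammage}.

\begin{Theorem}\label{model}
For every simplicial $f$, the fiber $F_f$ is homotopy equivalent to $\cK$, compatibly with $h$ up to homotopy. In particular it has the homotopy type of a finite CW-complex of dimension at most $n-1$. Moreover
\[
H_k(F_f;\BQ)\cong\bigoplus_{p+q=k}H_p(C_{\bullet,q}),\qquad
C_{p,q}=\bigoplus_{|J|=p+1}H_q(T_J;\BQ),
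\]
where the differential is the alternating sum of the projections.
\end{Theorem}
\begin{proof}
Let $\mu_j$ be the monomials of $f$, and put $W=\{\Re f>0\}$ and $W_j=\{\Re\mu_j>0\}$. Then $F_f\simeq W\subset\bigcup W_j$. A right inverse of $A$ defines a diagonal action of $(\BR^+)^s$ on $\BC^n$ which scales the $\mu_j$ independently. On $\bigcup W_j$ put $r_j=\max(\Re\mu_j,0)$ and $\lambda=\sum|\mu_j|/\sum r_j^2$. Act on each point by $(1+t\lambda r_j)_j$, $0\le t\le1$. This preserves every $W_j$ and replaces $\Re f$ by $\Re f+t\sum|\mu_j|$. So the homotopy preserves $W$ and ends in $W$. Hence $W\simeq\bigcup W_j$.

The intersection $\bigcap_{j\in J}W_j$ is the product of a contractible space with
\[
T_J'=\{\bfw\in(S^1)^{S(J)}\mid\Re\bfw^{\bfn_j-\bfm_j}>0,\ j\in J\}.
\]
This is a bundle with fiber $T_J$ over a product of open arcs. The homotopy equivalences $\bigcap_{j\in J}W_j\to T_J'\leftarrow T_J$ are natural in $J$ and commute with $h$. A finite union of open sets is the homotopy colimit of their intersections, and homotopy colimits are invariant under such equivalences \cite[\S4.G]{Hatcher}. This gives $F_f\simeq\cK$. The piece $\Delta^J\times T_J$ has dimension $|S(J)|-1\le n-1$.

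The filtration by $|J|$ gives a spectral sequence with $E^1_{p,q}=C_{p,q}$. Choose $\nu>1$ congruent to $1$ modulo the orders of all $\pi_0(T_J)$. The $\nu$-th power maps of the groups $T_J$ act on $\cK$, and they multiply $C_{p,q}$ by $\nu^q$. So all differentials after $d^1$ vanish.
\end{proof}

\section{Examples}
Let $k$ be a polar weighted homogeneous polynomial on $\BC^m$, $m\ge2$, with all radial and polar weights equal to $1$ and with radial degree $m_r$. Put $f=k+z_{m+1}^2$. Radial projection identifies $F_k$ with $\Sigma=\{\bfz\in S^{2m-1}\mid k\in\BR^+\}$. By the join theorem \cite{Molina}, $F_f$ is homotopy equivalent to the suspension of $F_k$. Explicitly, an $(m-1)$-cycle $\alpha$ of $F_k$ gives the $m$-cycle
\[
\tilde\alpha=\{((1-t^2)^{1/m_r}\bfz,\,t)\mid\bfz\in\alpha,\ -1\le t\le1\}.
\]
As in the holomorphic case, with a sign depending only on $m$,
\begin{equation}\label{link}
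\tilde\alpha\cdot\tilde\beta=\pm\big(\lk(\alpha,\beta^+)+\lk(\alpha,\beta^-)\big),
\qquad\beta^\pm=e^{\pm\ii\epsilon}\beta,
\end{equation}
where $\epsilon>0$ is small and the linking numbers are taken in $S^{2m-1}$. Indeed, move $\tilde\beta$ by the two actions so that it lies over an arc from $-1$ to $1$ in the upper half plane. The cycles then meet only at $(0,\pm1)$. Near these points $F_f$ is a graph over $\BC^m$, and the cycles are the cones over $\alpha$ and over $\beta^+$ or $\beta^-$.

\subsection{A surface case}\label{D4}
Let
\[
f=z_1^2z_2^2(\bar z_1+\bar z_2)+z_3^2,\qquad\hat f=w_1w_2^2+w_1^2w_2+w_3^2.
\]
\begin{Proposition}
The manifolds $F_f\times\BR$ and $F_{\hat f}\times\BR$ are diffeomorphic, but $F_f$ and $F_{\hat f}$ are not homeomorphic.
\end{Proposition}
\begin{proof}
The first assertion follows from Theorem \ref{main}. The polynomial $\hat f$ is the singularity $D_4$, so the intersection form of $F_{\hat f}$ is definite.

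Put $k=z_1^2z_2^2(\bar z_1+\bar z_2)$ and consider the tori $|z_1|=\text{const}$ in $S^3$. On a torus with $|z_1|>|z_2|$, the map $\arg k$ is homotopic to $\theta_1+2\theta_2$. So $\Sigma$ cuts out a cycle $\alpha$ of class $(2,-1)$. On a torus with $|z_1|<|z_2|$ it cuts out a cycle $\beta$ of class $(1,-2)$. A cycle of class $(a,b)$ and a cycle of class $(c,d)$ on a torus with smaller $|z_1|$ have linking number $ad$. The cycles $\alpha^\pm$ lie on the torus of $\alpha$ and miss $\alpha$, so they can be pushed to a nearby torus. The same holds for $\beta$. Hence
\[
\lk(\alpha,\alpha^\pm)=\lk(\beta,\beta^\pm)=-2,\qquad\lk(\alpha,\beta^\pm)=-4.
\]
By \eqref{link}, the intersection matrix of $\tilde\alpha,\tilde\beta$ is $\pm\left(\begin{smallmatrix}4&8\\8&4\end{smallmatrix}\right)$, which is indefinite.
\end{proof}
By Theorem \ref{pattern}, no simplicial example of this kind exists for $n\le2$.

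\subsection{Signs do not determine the fiber}\label{twist}
For $a=1,5$ let $f_a=k_a+z_5^2$, where
\[
k_a=z_1|z_1|^{a-1}|z_2|^4+z_2|z_2|^{a-1}|z_1z_3|^2+z_3|z_3|^{a-1}|z_2z_4|^2+z_4|z_4|^{a-1}|z_3|^4.
\]
These are radial modifications of each other. The blocks are $\{1,2,3,4\}$ and $\{5\}$. The radial determinant of the first is $a^4-20a^2+64$, which is positive for both values of $a$. So the condition in Theorem \ref{strict} (2) holds.

\begin{Proposition}
The fibers $F_{f_1}$ and $F_{f_5}$ are not homeomorphic.
\end{Proposition}
\begin{proof}
Apply Theorem \ref{model} to $k_a$. Here $T_J=(S^1)^{S(J)\setminus J}$. The complex has one generator of degree $|J|+|Q|-1\le3$ for each pair $(J,Q)$ with $Q\subset S(J)\setminus J$, and the differential preserves $Q$. In degree $3$, $Q$ is the complement of $J$, and the generator is a cycle exactly when $J$ is minimal with $Q\subset S(J)$. This leaves $J=\{1,4\}$ and $J=\{2,3\}$. So $H_3(F_{k_a};\BQ)$ has dimension $2$.

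Put $r=1/5$ for $a=1$ and $r=5$ for $a=5$. In the sphere $\|\bfz\|^2=1+2r^2$ consider
\begin{align*}
\alpha&=\{z_1=z_4=r,\ |z_2|^2+|z_3|^2=1\},\\
\beta&=\{z_2=z_3=r,\ |z_1|^2+|z_4|^2=1\}.
\end{align*}
We have $\Re k_a\ge r^a/2-2r^2>0$ on $\alpha$ and $\Re k_a\ge r^{a+2}-2r^4>0$ on $\beta$. So the polar action deforms both cycles into $\Sigma$ within $\{\Re k_a>0\}$. The polynomial $k_a$ vanishes on the planes $z_2=z_3=0$ and $z_1=z_4=0$. Linking with these planes shows that $\alpha,\beta$ are independent, so they form a basis of $H_3(\Sigma;\BQ)$.

The polar degree of $k_a$ is $1$. Hence in \eqref{link} we may increase $\epsilon$ to $\pi$, and both push-offs become the antipodal image. That image lies in $\{\Re k_a<0\}$, so we may compute with the undeformed cycles. Now $\alpha$ and $\beta$ bound flat discs in the ball, and each disc misses its own antipodal image. The disc of $\alpha$ can meet the antipodal image of the disc of $\beta$ only at $(r,-r,-r,r)$. It does so, transversely, for $r=1/5$, and it does not for $r=5$. Therefore the intersection form on $H_4(F_{f_a};\BQ)$ is non-zero for $a=1$ and zero for $a=5$.
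\end{proof}

\end{document}
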